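\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\var}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\F}{{\rm F}}
\newcommand{\B}{{\rm B}}

\begin{document}
\title{Optimal Speed Limit and Thermodynamic Uncertainty Relation\\
for Quantum Markov Processes without a Fluctuation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a classical Markov process the entropy production is the relative entropy between forward and backward trajectories, and speed limits and thermodynamic uncertainty relations both follow from this identity. The identity fails when quantum jumps do not exchange a definite amount of entropy. Here we replace it by an inequality that holds for arbitrary finite-dimensional quantum instruments and is an equality in the classical case. We deduce the speed limit $\Sigma\ge\pi\ell^2/(8A)$ for every Lindblad equation that has the same escape-rate operator as its dual, where $\Sigma$ is the Hatano--Sasa entropy production, $A$ the mean number of jumps, and $\ell$ the change of the spectrum. Under Kubo--Martin--Schwinger detailed balance it sharpens to $\Sigma\ge\pi(A-\sqrt{A^2-\ell^2/4})$. We also deduce an uncertainty relation for systems with broken time-reversal symmetry. The last two bounds are optimal for all values of their arguments. Coherence therefore lowers the minimal cost of speed and precision by exactly the factor $\pi/4$ near reversibility, and it turns the divergent cost of a one-way jump, or of a noiseless current, into the finite cost $\pi k_{\rm B}$.
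\end{abstract}

\maketitle

\emph{Introduction.}---The second law fixes the sign of the entropy production, and two families of inequalities constrain its size. Speed limits assign a cost to changing a state quickly \cite{Shiraishi}, while thermodynamic uncertainty relations (TURs) assign a cost to making an observable precise \cite{Barato}. Vo, Vu, and Hasegawa \cite{Vo} derived both from the fact that the entropy production is a relative entropy between forward and backward trajectories. For Markov jump processes, with or without detailed balance, they proved ($k_{\rm B}=1$)
\begin{equation}\label{old}
\Sigma\ge\frac{\ell^2}{2A}.
\end{equation}
Here $\Sigma$ is the Hatano--Sasa entropy production, $A$ is the mean number of jumps, and $\ell=\sum_n|p_n(\tau)-p_n(0)|$. They also obtained a TUR in terms of forward and backward means and variances, which contains the tight time-symmetric TUR \cite{Timpanaro}.

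Equation~\eqref{old} has since been sharpened with refinements of Pinsker's inequality. Under detailed balance the optimal classical bound is $\Sigma\ge\ell\artanh(\ell/2A)$ \cite{Delvenne,Lee,Vo22}. Quantum versions are known for Lindblad equations in which every jump exchanges a definite amount of entropy \cite{Funo,VuSaito}. That assumption is what provides a fluctuation theorem for trajectories \cite{Manzano}. It fails for thermal master equations beyond the secular approximation \cite{Scandi,Pei} and for quantum Gibbs samplers \cite{CKG}, which obey only Kubo--Martin--Schwinger (KMS) detailed balance. Results for more general dynamics involve quasiprobabilities \cite{Kwon}, the moments of one operator in two states \cite{Salazar}, or a measured bath together with an additional asymmetry term \cite{VHS}. To our knowledge, it has remained open whether the relations of Ref.~\cite{Vo} survive without the assumption, and what their optimal form then is.

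In this letter we settle these questions. We first bound the entropy production of an arbitrary sequence of quantum instruments by relative entropies of measurement records [Eq.~\eqref{main}]. Applied to a short time step, this bound gives the speed limits \eqref{SL1}--\eqref{SL3}, which contain Eq.~\eqref{old} and its Pinsker-type refinements as special cases. Applied to a whole process, it gives the TUR \eqref{TUR}. We then construct finite-dimensional processes that approach equality in Eqs.~\eqref{SL2} and \eqref{TUR}. They show that the classical bounds are false in the larger class and that ours cannot be improved.

\emph{Lower bound on the irreversibility.}---Consider a finite-dimensional system that undergoes $J$ steps. Step $j$ is an instrument with finitely many Kraus operators $V_k$, $\sum_kV_k^\dagger V_k=1$, and with channel $\mathcal N_j$. It carries a reference state $\gamma_j>0$ such that $\gamma_j'\equiv\mathcal N_j(\gamma_j)>0$. We suppress the index $j$ where possible. The backward process applies the dual instruments $\tilde V_k=\gamma^{1/2}V_k^\dagger\gamma'^{-1/2}$ \cite{Petz,Crooks} in the opposite order. The two processes start from the full-rank states $\rho_\F=\sum_mp_m\ket m\bra m$ and $\rho_\B=\sum_nq_n\ket{n'}\bra{n'}$.

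A trajectory $\omega=(m,k_1,\dots,k_J,n)$ lists the outcomes, including initial and final measurements in these two bases. Its probability is $P_\F(\omega)$. We write $P_\B(\omega)$ for the probability that the backward process yields the same outcomes in reverse order.

With $\rho_0=\rho_\F$ and $\rho_j=\mathcal N_j(\rho_{j-1})$, the irreversibility is
\begin{equation}\label{sigma}
\mean\sigma_\F=D(\rho_J\|\rho_\B)+\sum_j\big[D(\rho_{j-1}\|\gamma_j)-D(\rho_j\|\gamma_j')\big],
\end{equation}
where $D(\rho\|\gamma)=\tr\rho(\ln\rho-\ln\gamma)$. If $\rho_\B=\rho_J$ and $\gamma_j'=\gamma_j$, this is the Hatano--Sasa entropy production. If the $\gamma_j$ are moreover Gibbs states, it is the total entropy production. The same formula applied to the backward process defines $\mean\sigma_\B$. For nonnegative vectors we write $D[a\|b]=\sum_i[a_i\ln(a_i/b_i)-a_i+b_i]$. Every term of this sum is nonnegative, and the sum does not increase when components are merged.

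For complex $z$, set $V_k(z)=\gamma'^{-z}V_k\gamma^z$ and
\begin{equation}
\xi_\omega(z)=q_n^{z}\,p_m^{1/2-z}\bra{n'}V_{k_J}(z)\cdots V_{k_1}(z)\ket m .
\end{equation}
For real $u$, both $\{V_k(iu)\}$ and $\{V_k(\frac12+iu)^\dagger\}$ are instruments. They differ from $\{V_k\}$ and $\{\tilde V_k\}$ only by the unitaries $\gamma^{\pm iu}$ and $\gamma'^{\pm iu}$. With $s=\tanh\pi u\in(-1,1)$,
\begin{equation}
P_\F^s(\omega)=|\xi_\omega(iu)|^2,\quad P_\B^s(\omega)=|\xi_\omega(\tfrac12+iu)|^2
\end{equation}
are therefore probability distributions, and $P^0_\F=P_\F$, $P^0_\B=P_\B$. Differentiating the factors of $\xi_\omega$ one at a time and summing over outcomes gives
\begin{align}
-\sum_\omega\overline{\xi_\omega(0)}\,\xi_\omega'(0)
&=\tr\rho_\F\ln\rho_\F-\tr\rho_J\ln\rho_\B\nonumber\\
&\quad+\sum_j(\tr\rho_j\ln\gamma_j'-\tr\rho_{j-1}\ln\gamma_j)\nonumber\\
&=\mean\sigma_\F.\label{deriv}
\end{align}

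We now use Hirschman's lemma \cite{Hirschman}. If $f$ is analytic and bounded on the strip $0\le{\rm Re}\,z\le\frac12$, then for $0<x<\frac12$,
\begin{equation}
\ln|f(x)|\le\int_{-\infty}^\infty\!du\,\big[\kappa_-\ln|f(iu)|+\kappa_+\ln|f(\tfrac12+iu)|\big],\nonumber
\end{equation}
where $\kappa_\pm=\sin2\pi x/(\cosh2\pi u\pm\cos2\pi x)$. Each $\xi_\omega$ is a finite sum of exponentials $e^{cz}$ with real $c$. The lemma thus applies to $f=\xi_\omega/\xi_\omega(0)$ whenever $P_\F(\omega)>0$. Multiplying by $-2P_\F(\omega)$ and summing over these $\omega$, we find
\begin{align}
&-\sum_\omega P_\F(\omega)\ln\Big|\frac{\xi_\omega(x)}{\xi_\omega(0)}\Big|^2\nonumber\\
&\qquad\ge\int du\,\big(\kappa_+D[P_\F\|P_\B^s]+\kappa_-D[P_\F\|P_\F^s]\big).\nonumber
\end{align}
By Eq.~\eqref{deriv}, the left-hand side is $2x\mean\sigma_\F+O(x^2)$. As $x\to0$, we have $\kappa_+du/2x\to ds/2$ and $\kappa_-du/2x\to ds/2s^2$. The integrand is nonnegative, so Fatou's lemma yields the universal relation
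\begin{equation}\label{main}
\mean\sigma_\F\ge\frac12\int_{-1}^1\!ds\,\Big(D[P_\F\|P_\B^s]+\frac{D[P_\F\|P_\F^s]}{s^2}\Big).
\end{equation}
If every outcome carries a definite entropy, $V_k(z)=e^{c_kz}V_k$, then $P^s_\F$ and $P^s_\B$ do not depend on $s$. Equation~\eqref{main} is then an equality, namely the starting point $\mean\sigma_\F=D[P_\F\|P_\B]$ of Ref.~\cite{Vo}.

Interpolation on a strip is the method behind the recoverability theorems of Refs.~\cite{Wilde,Junge,Sutter}. Recently, Yang \cite{Yang} expressed the loss of relative entropy exactly through Hilbert--Schmidt norms on the two edges of the strip, and Refs.~\cite{GaoWang,Wang} compared entropy production with Dirichlet forms under KMS symmetry. Those are statements about operators. Here the lemma is applied to each trajectory separately, so that both edges contribute relative entropies of observable records.

To combine the two terms, note that for nonnegative vectors $a$ and $b$ the function $r\mapsto s^{-2}D[a\|r]+D[b\|r]$ is smallest at $r_s=(a+s^2b)/(1+s^2)$. Every family $c^s$ of nonnegative vectors thus satisfies
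\begin{align}
&\frac12\int_{-1}^1ds\,\big(s^{-2}D[a\|c^s]+D[b\|c^s]\big)\nonumber\\
&\quad\ge G(a,b)\equiv\int_0^1ds\,\big(s^{-2}D[a\|r_s]+D[b\|r_s]\big).\label{G}
\end{align}
We need two properties of $G$. First, if $a$ and $b$ have the same sum $\mathcal A$, Pinsker's inequality gives
\begin{equation}\label{G1}
G(a,b)\ge\frac{\|a-b\|_1^2}{2\mathcal A}\int_0^1\frac{ds}{1+s^2}=\frac{\pi\|a-b\|_1^2}{8\mathcal A}.
\end{equation}
Second, the substitution $s\to1/s$ turns $G(b,a)$ into the integral that defines $G(a,b)$, taken over $(1,\infty)$. The linear terms of $D$ cancel in the integrand. From $\int_0^\infty ds\ln\frac{s^2+y}{s^2+1}=\pi(\sqrt y-1)$ we get, for each component, $\int_0^\infty b\ln(b/r_s)ds=\pi(b-\sqrt{ab})$ and $\int_0^\infty s^{-2}a\ln(a/r_s)ds=\pi(a-\sqrt{ab})$. Hence
\begin{equation}\label{G2}
G(a,b)+G(b,a)=\pi\sum_i(\sqrt{a_i}-\sqrt{b_i})^2 .
\end{equation}

\emph{Speed limit.}---Let a full-rank state evolve on $[0,\tau]$ under
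\begin{equation}
\dot\rho=\mathcal L(\rho)=-i[H,\rho]+\sum_kL_k\rho L_k^\dagger-\tfrac12\{K,\rho\},
\end{equation}
where $K=\sum_kL_k^\dagger L_k$ is the escape-rate operator. Let $\gamma>0$ be an instantaneous stationary state, $\mathcal L(\gamma)=0$. The operators $H$, $L_k$, and $\gamma$ may depend continuously on time. The Hatano--Sasa entropy production rate \cite{Spohn} and the dynamical activity are
\begin{equation}
\dot\Sigma=-\tr[\mathcal L(\rho)(\ln\rho-\ln\gamma)],\qquad \mathcal A=\tr K\rho .
\end{equation}
Their time integrals are $\Sigma$ and $A=\tau\mean{\mathcal A}_\tau$.

The distance is $\ell=\sum_n|p_n(\tau)-p_n(0)|$, where the $p_n(t)$ are the eigenvalues of $\rho$ in any absolutely continuous labeling. One may label them in decreasing order or, for a classical process, by the states. By first-order perturbation theory, for almost every $t$ there is an eigenbasis in which $\dot p_n=\bra n\mathcal L(\rho)\ket n$. Hence $\ell\le\int v\,dt$ with $v=\sum_n|\bra n\mathcal L(\rho)\ket n|$.

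The dual jump operators are $\tilde L_k=\gamma^{1/2}L_k^\dagger\gamma^{-1/2}$, and $\tilde K=\sum_k\tilde L_k^\dagger\tilde L_k$. We consider three conditions, each imposed at all times:
\begin{itemize}
\item[(I)] Equal escape rates: $\tilde K=K$.
\item[(II)] Detailed balance: $\sum_k\tilde L_kX\tilde L_k^\dagger=\sum_kL_kXL_k^\dagger$ for all $X$.
\item[(III)] $[H,\gamma]=[K,\gamma]=0$.
\end{itemize}
Condition (I) is the property of the dual dynamics on which the classical derivation \cite{Vo} rests. It follows from (II) by taking the trace. It also follows from (III), because stationarity then reads $\sum_kL_k\gamma L_k^\dagger=K\gamma$. Every classical jump process with rates $R_{nm}$ satisfies (III), with $L_{nm}=\sqrt{R_{nm}}\ket n\bra m$. Every generator with KMS detailed balance can be written so that (II) holds \cite{Fagnola}.

Apply Eq.~\eqref{main} to a single step with $V_k=\sqrt\epsilon L_k$ and $V_0=e^{-i\epsilon H}(1-\epsilon K)^{1/2}$. Take $\rho_\F=\rho_\B=\rho$, and use the same arbitrary eigenbasis for both measurements. Then $\gamma'=\gamma+O(\epsilon^2)$ and $\mean\sigma_\F=\epsilon\dot\Sigma+O(\epsilon^2)$. We discard the nonnegative terms with $k=0$, merge the remaining values of $k$, divide by $\epsilon$, and let $\epsilon\to0$. Fatou's lemma and the lower semicontinuity of $D$ give
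\begin{equation}\label{rate}
\dot\Sigma\ge\frac12\int_{-1}^1ds\,\big(D[a\|b^s]+s^{-2}D[a\|a^s]\big),
\end{equation}
where $a=a^0$ and
\begin{align}
a^s_{nm}&=p_m\sum_k|\bra n\gamma^{-iu}L_k\gamma^{iu}\ket m|^2,\nonumber\\
b^s_{nm}&=p_n\sum_k|\bra m\gamma^{-iu}\tilde L_k\gamma^{iu}\ket n|^2.\nonumber
\end{align}
The inflow $a_n^{\rm in}=\sum_ma_{nm}$ and the outflow $a_n^{\rm out}=\sum_ma_{mn}$ both sum to $\mathcal A$, and $v=\|a^{\rm in}-a^{\rm out}\|_1$.

Under (I), the following two marginals coincide:
\begin{equation}
\sum_mb^s_{nm}=\sum_ma^s_{mn}=p_n\bra n\gamma^{-iu}K\gamma^{iu}\ket n\equiv c^s_n .\nonumber
\end{equation}
In Eq.~\eqref{rate} we merge over the first index in the second term, and over the second index in the first term. This gives
\begin{equation}\label{marg}
\dot\Sigma\ge\frac12\int_{-1}^1ds\,\big(D[a^{\rm in}\|c^s]+s^{-2}D[a^{\rm out}\|c^s]\big).
\end{equation}
By Eqs.~\eqref{G} and \eqref{G1}, $\dot\Sigma\ge\pi v^2/(8\mathcal A)$.

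Under (II), $b^s$ is the transpose of $a^s$, so $D[a\|b^s]=D[a^{\sf T}\|a^s]$. Since $G(a,a^{\sf T})=G(a^{\sf T},a)$, Eqs.~\eqref{G} and \eqref{G2} give
\begin{equation}
\dot\Sigma\ge\frac\pi2\sum_{n,m}(\sqrt{a_{nm}}-\sqrt{a_{mn}})^2=\pi(\mathcal A-\mathcal B),
\end{equation}
with $\mathcal B=\sum_{n,m}\sqrt{a_{nm}a_{mn}}$. The Cauchy--Schwarz inequality gives $v\le\sum_{n,m}|a_{nm}-a_{mn}|\le2\sqrt{\mathcal A^2-\mathcal B^2}$. Therefore $\dot\Sigma\ge\pi(\mathcal A-\sqrt{\mathcal A^2-v^2/4})$.

Under (III), $c^s=a^{\rm out}$, and Eq.~\eqref{marg} becomes $\dot\Sigma\ge D[a^{\rm in}\|a^{\rm out}]\ge\mathcal A\,h(v/2\mathcal A)$. Here $h$ is any convex nondecreasing function such that $D[P\|Q]\ge h(\frac12\|P-Q\|_1)$ for all probability distributions.

All three lower bounds are nondecreasing in $v$, and they are convex and homogeneous of degree one in $(v,\mathcal A)$. Integrating over time with Jensen's inequality, we arrive at
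\begin{align}
\text{(I):}\quad&\Sigma\ge\frac{\pi\ell^2}{8A},\label{SL1}\\
\text{(II):}\quad&\Sigma\ge\pi\Big(A-\sqrt{A^2-\ell^2/4}\Big),\label{SL2}\\
\text{(III):}\quad&\Sigma\ge A\,h(\ell/2A).\label{SL3}
\end{align}
For $0<\Sigma\le\pi\ell/2$, Eq.~\eqref{SL2} bounds the operation time as
\begin{equation}
\tau\ge\frac1{\mean{\mathcal A}_\tau}\Big(\frac{\pi\ell^2}{8\Sigma}+\frac\Sigma{2\pi}\Big).
\end{equation}
The instantaneous bounds hold in every eigenbasis of $\rho$, so they can be added over baths. Equation~\eqref{SL2} thus also holds for the total entropy production when $\mathcal L$ is the sum of an arbitrary Hamiltonian part and several generators, each in detailed balance with its own Gibbs state.

Equation~\eqref{SL3} with $h(x)=2x^2$ is Eq.~\eqref{old}, and other choices of $h$ give the Hatano--Sasa bounds of Refs.~\cite{Delvenne,Lee}. These now hold without any assumption on the individual jump operators.

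Equation~\eqref{SL2} is optimal. For all $0<\ell<2$ and $A\ge\ell/2$, the Supplementary Material gives a sequence of finite-dimensional processes obeying (II) whose distance, activity, and entropy production tend to $\ell$, $A$, and the right-hand side of Eq.~\eqref{SL2}. Taking $\ell/A\to0$ shows that the constant $\pi/8$ in Eq.~\eqref{SL1} is optimal as well, so Eq.~\eqref{old} is violated by the factor $\pi/4$. At the maximal speed $\ell=2A$, where the classical bound diverges \cite{Lee}, the minimal cost is $\pi$ per jump. We also show there that some condition such as (I) is necessary: no bound $\Sigma\ge c\,\ell^2/A$ with $c>0$ holds for all Lindblad equations.

\emph{Thermodynamic uncertainty relation.}---We return to arbitrary instruments. Let $\phi(\omega)$ be any real observable, with means $\mean\phi_{\F},\mean\phi_\B$ and variances $\var\phi_{\F},\var\phi_\B$ under $P_\F$ and $P_\B$. Put
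\begin{equation}
\delta=\mean\phi_\F-\mean\phi_\B,\qquad\Delta=\sqrt{\var\phi_\F}+\sqrt{\var\phi_\B}.\nonumber
\end{equation}

By convexity, Eq.~\eqref{main} implies $\mean\sigma_\F\ge D[P_\F\|\bar P_\B]$ with $\bar P_\B=\frac12\int_{-1}^1P_\B^s\,ds$. The TUR of Ref.~\cite{Vo} is a lower bound on the relative entropy of any two distributions. It therefore holds for all quantum instruments, provided that the backward moments are measured with $s$ drawn uniformly at random. We now derive a relation for the backward process itself.

The amplitude of the backward process is the complex conjugate of $\xi_\omega(\frac12-\bar z)$. Equation~\eqref{main} for that process reads
\begin{equation}
\mean\sigma_\B\ge\frac12\int_{-1}^1ds\,\big(D[P_\B\|P_\F^s]+s^{-2}D[P_\B\|P_\B^s]\big).\nonumber
\end{equation}
We add this to Eq.~\eqref{main}. By Eq.~\eqref{G}, the two terms containing $P_\F^s$ contribute at least $G(P_\F,P_\B)$, and the two containing $P_\B^s$ contribute at least $G(P_\B,P_\F)$. Equation~\eqref{G2} then gives
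\begin{equation}\label{Hell}
\mean\sigma_\F+\mean\sigma_\B\ge2\pi\Big(1-\sum_\omega\sqrt{P_\F(\omega)P_\B(\omega)}\Big).
\end{equation}
Nishiyama \cite{Nishiyama} proved that for $\delta\ne0$ the sum on the right is at most $\Delta/\sqrt{\delta^2+\Delta^2}$. He also proved that equality holds for a pair of distributions on two points with the prescribed means and variances. We obtain the TUR
\begin{equation}\label{TUR}
\mean\sigma_\F+\mean\sigma_\B\ge2\pi\Big(1-\frac{\Delta}{\sqrt{\delta^2+\Delta^2}}\Big).
\end{equation}
It involves the same quantities as the hysteretic TUR \cite{Proesmans}, but it requires neither a fluctuation theorem nor any balance condition.

Suppose next that the process is time symmetric. By this we mean that $\rho_\B=\rho_\F$ and that the backward sequence of instruments and reference states equals the forward one, up to relabeling of the outcomes. If $\phi$ is odd under the resulting reversal of trajectories, then $\mean\sigma_\B=\mean\sigma_\F$, $\mean\phi_\B=-\mean\phi_\F$, and $\var\phi_\B=\var\phi_\F$. For $\mean\sigma_\F\le\pi$, Eq.~\eqref{TUR} becomes
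\begin{equation}\label{TURsym}
\frac{\var\phi_\F}{\mean\phi_\F^2}\ge\frac{(\pi-\mean\sigma_\F)^2}{\mean\sigma_\F\,(2\pi-\mean\sigma_\F)}.
\end{equation}

Equations~\eqref{TUR} and \eqref{TURsym} are optimal for all prescribed moments with $\delta\neq0$, as shown in the Supplementary Material. For small dissipation, the classical floor $2/\mean\sigma_\F$ on the relative variance is lowered to $\pi/(2\mean\sigma_\F)$. The classical floor is positive at every finite dissipation \cite{Timpanaro}, whereas here the relative variance can tend to zero as $\mean\sigma_\F\to\pi$.

\emph{Conclusions and discussion.}---We have extended the common origin of speed limits and TURs to quantum processes without a trajectory fluctuation theorem, and we have found the exact minimal costs \eqref{SL2} and \eqref{TUR}. For classical processes our approach returns the known bounds. The departure from them is governed by the dependence of $P_\F^s$ and $P_\B^s$ on $s$, which requires jump operators that coherently superpose different entropy exchanges.

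Two questions remain. Under condition (I) alone we have found the optimal constant, but not the optimal function of $\ell/A$. That function lies between the right-hand sides of Eqs.~\eqref{SL1} and \eqref{SL2}, which differ by at most a factor of two. In addition, our extremal processes use a large coherent ladder and specially shaped jump operators. We do not know how closely a given microscopic bath can approach them.

\onecolumngrid
\section*{Supplementary Material}

Here we show that Eqs.~\eqref{SL2}, \eqref{TUR}, and \eqref{TURsym} cannot be improved, and that Eq.~\eqref{SL1} needs a balance condition. The first three claims use a ladder in a uniform superposition of levels, as in \AA berg's catalytic coherence \cite{Aberg}. Throughout, we let $M\to\infty$ first and $T\to\infty$ afterwards. Constants in $O(\cdot)$ may depend on everything except $M$.

\emph{The ladder.}---Fix $T>0$ and define
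\begin{equation}
w(z)=\prod_{j=-\infty}^{\infty}\tan\big[\pi(z-\tfrac14+ijT)\big],
\end{equation}
with the factors $j$ and $-j$ taken together. Since $\tan(x\pm iy)\to\pm i$ exponentially fast as $y\to\infty$, the product is analytic for $-\frac14<{\rm Re}\,z<\frac34$. It is real for real $z$, and it satisfies $w(\frac12-z)=-w(z)$ and $w(z+iT)=-w(z)$. Every factor has modulus one on the lines ${\rm Re}\,z=0$ and ${\rm Re}\,z=\frac12$. Thus $w(0)=-1$ and $w(\frac12)=1$, and logarithmic differentiation gives
\begin{equation}
w'(0)=w'(\tfrac12)=2\Lambda,\qquad \Lambda=\pi\sum_{j=-\infty}^\infty\frac1{\cosh2\pi jT}\to\pi\quad(T\to\infty).
\end{equation}
For numbers $a,b\ge0$, let $f_{a,b}=\sqrt a\,(1-w)/2+\sqrt b\,(1+w)/2$. Then $f_{a,b}(\frac12-z)=f_{b,a}(z)$, and
\begin{equation}\label{fprop}
f_{a,b}(0)=\sqrt a,\qquad f_{a,b}'(0)=\Lambda(\sqrt b-\sqrt a),\qquad
|f_{a,b}(iu)|^2=a\,\frac{1-{\rm Re}\,w(iu)}2+b\,\frac{1+{\rm Re}\,w(iu)}2 .
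\end{equation}
Each such function is periodic and analytic near the closed strip. It therefore has an expansion $f(z)=\sum_{r\in\mathbb Z}f_re^{r\nu z}$, where $\nu=\pi/T$ and the coefficients $f_r$ are real and decay exponentially.

The ladder has levels $\ket j$, $1\le j\le3M$, and the reference state $\gamma_{\rm c}\propto\sum_je^{-\nu j}\ket j\bra j$. Let $S_r\ket j=\ket{j+r}$, with the result set to zero outside the ladder, and put $\hat f=\sum_rf_rS_r$. From $\gamma_{\rm c}^{-z}S_r\gamma_{\rm c}^z=e^{r\nu z}S_r$ we get
\begin{equation}\label{hat}
\gamma_{\rm c}^{1/2}\hat f_{a,b}^\dagger\gamma_{\rm c}^{-1/2}=\hat f_{b,a},\qquad[\ln\gamma_{\rm c},\hat f]=-\widehat{f'} .
\end{equation}
Define
\begin{equation}
\ket\chi=M^{-1/2}\sum_{j=M+1}^{2M}\ket j,\qquad\rho_{\rm c}=(1-M^{-2})\ket\chi\bra\chi+\frac{1}{3M^3}.\nonumber
\end{equation}
Since $\|S_r\|\le1$ and $\|S_r\chi-\chi\|\le\sqrt{2|r|/M}$, the following property holds.
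\begin{itemize}
\item[(P)] An operator $\sum_{r,r'}c_{rr'}S_rS_{r'}$ with exponentially decaying coefficients has norm $O(1)$. It maps $\chi$ to $(\sum_{r,r'}c_{rr'})\chi$, up to an error $O(M^{-1/2})$.
\end{itemize}

\emph{Equality in the speed limit.}---Given $0<\ell<2$ and $A\ge\ell/2$, put $\tau=1$, $a=A/2+\ell/4$, and $b=A/2-\ell/4$. Write $f=f_{a,b}$ and $g=f_{b,a}$. Choose $N$ with $N/(N+1)>\ell/2$. We attach to the ladder a memory with states $\ket0,\dots,\ket N$ and the target path
\begin{equation}
\mu_t={\rm diag}(x_0,\dots,x_N),\qquad x_0=\frac1{N+1}+\frac{\ell t}2,\qquad x_i=\frac{1-x_0}N\quad(1\le i\le N).\nonumber
\end{equation}
The ordered spectra of $\mu_0$ and $\mu_1$ are a distance $\ell$ apart. Take $\gamma=\mu_t\otimes\gamma_{\rm c}$ and the $2N$ jump operators
\begin{equation}
L_i=\frac{\ket0\bra i\otimes\hat f}{\sqrt{Nx_i}},\qquad L_{-i}=\frac{\ket i\bra0\otimes\hat g}{\sqrt{Nx_0}}\qquad(1\le i\le N).
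\end{equation}
By Eq.~\eqref{hat}, $\tilde L_{\pm i}=L_{\mp i}$, so (II) holds. In the product eigenbasis of $\gamma$, let $y_{\alpha\beta}=\ln(\gamma_\alpha/\gamma_\beta)$. Following Ref.~\cite{CKG}, we choose $H_{\alpha\beta}=-\frac i2\tanh(y_{\alpha\beta}/4)K_{\alpha\beta}$. Then $\gamma$ is stationary:
\begin{equation}
\mathcal L(\gamma)_{\alpha\beta}=\tfrac12K_{\alpha\beta}\big[(\gamma_\alpha-\gamma_\beta)\tanh(y_{\alpha\beta}/4)-(\sqrt{\gamma_\alpha}-\sqrt{\gamma_\beta})^2\big]=0 .\nonumber
\end{equation}

The operators $K$ and $H$ are block diagonal in the memory. For $i\ge1$, the $i$th block of $K$ is $(Nx_i)^{-1}\sum_{r,r'}f_rf_{r'}S_{-r}S_{r'}$. The zeroth block has $x_0^{-1}$ and $g$ in place of $(Nx_i)^{-1}$ and $f$. The blocks of $H$ are obtained by inserting the factor $\frac i2\tanh[(r'-r)\nu/4]$. This factor is antisymmetric in $(r,r')$, so by (P) the blocks of $H$ annihilate $\chi$ up to $O(M^{-1/2})$.

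Also by (P), the jumps carry a total flux $a$ into $\ket0$ and a total flux $b$ out of it, and $a-b=\dot x_0$. Hence
\begin{equation}
\big\|\mathcal L(\mu_t\otimes\ket\chi\bra\chi)-\dot\mu_t\otimes\ket\chi\bra\chi\big\|_1=O(M^{-1/2}).\nonumber
\end{equation}
Start from $\rho(0)=\mu_0\otimes\rho_{\rm c}$. Duhamel's formula and the contractivity of the trace norm give $\|\rho(t)-\mu_t\otimes\ket\chi\bra\chi\|_1=O(M^{-1/2})$, uniformly in $t$. The activity therefore tends to $a+b=A$, and the distance between the ordered spectra tends to $\ell$.

Write $\Sigma=S(\rho(1))-S(\rho(0))+\int_0^1\tr[\mathcal L(\rho)\ln\gamma]\,dt$, where $S$ is the von Neumann entropy. By Fannes' inequality \cite{Fannes}, $S(\rho(t))=S(\mu_t)+O(M^{-1/2}\ln M)$. The part $\ln\mu_t$ of $\ln\gamma$ contributes $\int_0^1\tr[\dot\mu_t\ln\mu_t]dt=S(\mu_0)-S(\mu_1)$ in the limit, which cancels the entropy change. What remains is the time integral of the expectation of
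\begin{equation}
\mathcal L^\dagger(\ln\gamma_{\rm c})=i[H,\ln\gamma_{\rm c}]+\frac12\sum_k\big(L_k^\dagger[\ln\gamma_{\rm c},L_k]+{\rm h.c.}\big).\nonumber
\end{equation}
The blocks of this operator are of the form (P), so we may evaluate it in the state $\mu_t\otimes\ket\chi\bra\chi$. The Hamiltonian term tends to
\begin{equation}
-\frac12\sum_dd\nu\tanh(d\nu/4)\sum_r(f_rf_{r+d}+g_rg_{r+d}).\nonumber
\end{equation}
The inner sum is the $d$th Fourier coefficient of $|f(iu)|^2+|g(iu)|^2$, which equals the constant $a+b$ by Eq.~\eqref{fprop}. The Hamiltonian term therefore vanishes. By Eqs.~\eqref{fprop} and \eqref{hat}, the jump term gives
\begin{equation}
\lim_{M\to\infty}\Sigma=-f(0)f'(0)-g(0)g'(0)=\Lambda(\sqrt a-\sqrt b)^2=\Lambda\Big(A-\sqrt{A^2-\ell^2/4}\Big).
\end{equation}
Letting $T\to\infty$ gives equality in Eq.~\eqref{SL2}.

\emph{Equality in the TUR.}---Let $(a_1,a_2)$ and $(b_1,b_2)$ be probability distributions on two values $\phi_1,\phi_2$ that have the prescribed forward and backward moments and attain Nishiyama's bound. We use a single step on the ladder alone, with $\gamma=\gamma_{\rm c}$ and $\rho_\F=\rho_\B=\rho_{\rm c}$. For $k=1,2$, let $V_k=\hat f_{a_k,b_k}$ and $\tilde V_k=\hat f_{b_k,a_k}$. Put $R=1-\sum_kV_k^\dagger V_k$ and $\tilde R=1-\sum_k\tilde V_k^\dagger\tilde V_k$.

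The operator $V_k$ is the compression $\Pi F_k\Pi$ to the ladder of a convolution $F_k$ on the infinite lattice, with symbol $f_{a_k,b_k}(iu)$. Equation~\eqref{fprop} gives $\sum_kF_k^\dagger F_k=1$, and hence $R=\sum_k\Pi F_k^\dagger(1-\Pi)F_k\Pi$. It follows that $0\le R\le1$. Since $\chi$ lies $M$ levels away from both ends, $\|R\chi\|$ is exponentially small in $M$. The same statements hold for $\tilde R$, and $\tr\gamma R=\tr\gamma\tilde R$ by Eq.~\eqref{hat}.

If $R\neq0$, we complete the instrument with the Kraus operators of the map
\begin{equation}
X\mapsto\frac{\tr RX}{\tr\gamma R}\,\gamma^{1/2}\tilde R\gamma^{1/2},
\end{equation}
and we set $\phi=0$ on these additional outcomes. The resulting channel $\mathcal N$ preserves the trace. It also fixes $\gamma$, because $\sum_kV_k\gamma V_k^\dagger=\gamma^{1/2}(1-\tilde R)\gamma^{1/2}$. The dual instrument is the same construction with $a$ and $b$ exchanged.

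By (P), outcome $k$ has limiting probabilities $a_k$ and $b_k$ in the two processes, so the moments converge to the prescribed values. Also by (P), $\|\mathcal N(\rho_{\rm c})-\rho_{\rm c}\|_1=O(M^{-1/2})$. Equation~\eqref{sigma} reads
\begin{equation}
\mean\sigma_\F=\tr\big[(\mathcal N(\rho_{\rm c})-\rho_{\rm c})(\ln\gamma-\ln\rho_{\rm c})\big].\nonumber
\end{equation}
The term with $\ln\rho_{\rm c}$ is $O(M^{-1/2}\ln M)$. In the other term $\|\ln\gamma\|=O(M)$, so we may replace $\rho_{\rm c}$ by $\ket\chi\bra\chi$ and drop all contributions containing $R$. Thus
\begin{equation}
\lim_{M\to\infty}\mean\sigma_\F=\lim_{M\to\infty}\sum_k\bra\chi V_k^\dagger[\ln\gamma,V_k]\ket\chi
=-\sum_kf_{a_k,b_k}(0)f'_{a_k,b_k}(0)=\Lambda\Big(1-\sum_k\sqrt{a_kb_k}\Big).
\end{equation}
By symmetry, $\mean\sigma_\B$ has the same limit. Letting $T\to\infty$ gives equality in Eqs.~\eqref{Hell} and \eqref{TUR}.

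For time-symmetric moments, take $(b_1,b_2)=(a_2,a_1)$ and $\phi_2=-\phi_1$. Then $\tilde V_1=V_2$ and $\tilde R=R$. If $R=\sum_i\lambda_i\ket{e_i}\bra{e_i}$, the additional Kraus operators can be chosen as $(\lambda_i\lambda_j/\tr\gamma R)^{1/2}\gamma^{1/2}\ket{e_i}\bra{e_j}$, and duality exchanges $i$ and $j$. The process is therefore time symmetric, and it approaches equality in Eq.~\eqref{TURsym}. The choice $a_1=1$ gives a vanishing relative variance with $\mean\sigma_\F\to\pi$.

\emph{Necessity of a balance condition.}---Consider a qubit with $H=\Omega\sigma_x/2$ and the single jump operator $L(t)=e^{-iHt}\ket\uparrow\bra\downarrow e^{iHt}$. Start it in the maximally mixed state. In axes that rotate with $H$, its Bloch vector is $(0,0,r)$ with $r=1-e^{-t}$. In the same axes, $\mathcal L(\rho)$ has the Bloch components $(0,-\Omega r,1-r)$, and the instantaneous stationary state has the Bloch vector $(0,-2\Omega,1)/(1+2\Omega^2)$. As $\Omega\to\infty$, it follows that $\dot\Sigma\to r-(1-r)\artanh r$, while $\mathcal A=(1-r)/2$. Stopping the process at $r=\ell$ gives $A=\ell/2$ and
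\begin{equation}
\Sigma\to\int_0^\ell\Big(\frac r{1-r}-\artanh r\Big)dr=\frac{\ell^3}3+O(\ell^4).
\end{equation}
Hence $\Sigma A/\ell^2$ can be made arbitrarily small.

\twocolumngrid
\end{document}
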